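\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\br}{\mathbf R}
\newcommand{\bc}{\mathbf C}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\w}[1]{\langle#1\rangle}

\begin{document}

\title[Solvability]{A short proof of the solvability theorem for
systems of pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the equation $Pu=g$, where $P\in\Psi^m_{cl}(M)$ is
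a properly supported $N\times N$ system of classical pseudodifferential
operators on a smooth manifold. Dencker \cite{De3} determined when it is
solvable, for $P$ of principal type with constant characteristics. We
give a short proof of his theorem, including the scalar estimate on
which it rests.

Following \cite[Definition 26.4.3]{Ho}, we call $P$ \emph{microlocally
solvable} at a compactly based cone $\mathcal K\subset T^*M\setminus0$
if, for some integer $N_0$, every $g\in H^{loc}_{(N_0)}$ admits a
distribution $u$ with $\mathcal K\cap\wf(Pu-g)=\emptyset$. For
\emph{local solvability} one asks for an exact solution near a point of
$M$. The \emph{loss} is at most $3/2$ derivatives if data in $L^2$ give
solutions in $H_{(m-3/2)}$.

After Lewy's example \cite{Lw} of an equation without solutions,
Nirenberg and Treves \cite{NT} conjectured that solvability of a scalar
operator of principal type is governed by \emph{condition $(\Psi)$} on
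its principal symbol $\lambda$: for no smooth $q\ne0$ does
$\im(q\lambda)$ pass from negative to positive values along an oriented
null bicharacteristic of $\re(q\lambda)$. Necessity is due to Moyer and
H\"ormander, see \cite[Section 26.4]{Ho}. Sufficiency was proved by Beals
and Fefferman \cite{BF} for differential operators, by Lerner \cite{Le1}
in two dimensions, and by Dencker \cite{De1} in general, with a loss of
two derivatives. Dencker \cite{De2} lowered the loss to any number above
$3/2$, and Lerner \cite{Le3} reached $3/2$; see also the expositions
\cite{Le4,Le5}. A loss of one derivative is not possible in general
\cite{Le2}.

The proofs in \cite{De1,Le3,De3} use a phase space metric adapted to
the symbol and a partition of unity for that metric. Several model cases
are estimated by symbolic calculus and patched together. The multiplier
comes from a weight obtained by optimizing over past and future times,
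and it is then carried through the microlocalization as an operator of
type $(1/2,1/2)$. Three observations let us dispense with these steps.
\begin{enumerate}
\item The multiplier can be written down. It interpolates linearly in
time between two envelopes of a signed distance function, see
\eqref{bdef}. The weight is the gap between the envelopes.
\item Near each point the symbol is close to a positive constant times
the distance function (Proposition \ref{propor}). After a wave packet
transform, the lower bound is therefore a pointwise inequality between
two vectors in a finite dimensional space.
\item The resulting scalar estimate allows a Poisson bracket on the right
hand side. This one term covers both the cut-off errors and the matrix
valued terms of lower order.
\end{enumerate}

Much is taken from the earlier work. The signed distance as a
multiplier, corrected so as to increase strictly in time, is Dencker's
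idea \cite{De1}; a simpler correction due to H\"ormander appears in
\cite{De3}. The use of Wick quantization in this problem, a weight that
is quadratic in the distance, and the completion of a square are
Lerner's \cite{Le3,Le5}. The block reduction and the conjugation that
removes the matrix term follow \cite{De3}. Our envelopes are
inf-convolutions in the spirit of \cite{LL}, and wave packet proofs of
lower bounds go back to \cite{CF}; see also \cite{Ta}. The necessity
proof is the Moyer--H\"ormander construction, which was extended to
systems in \cite{De3,DW}. We include a direct version for completeness.

\section{Statement of results}

Let $p$ be the principal symbol of $P$, and let
$\gamma_0=(x_0,\xi_0)\in T^*M\setminus0$.

\begin{defn}
The system is of \emph{principal type} at $\gamma_0$ if, for some tangent
vector $V$, the derivative $\partial_Vp(\gamma_0)$ induces a bijection
from the kernel of $p(\gamma_0)$ to its cokernel. It has \emph{constant
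characteristics} near $\gamma_0$ if the eigenvalues of $p$ close to $0$
have constant algebraic and geometric multiplicities there.
\end{defn}

\begin{lem}\label{eig}
Assume both conditions, and let $\det p(\gamma_0)=0$. In a smooth
homogeneous basis near $\gamma_0$ we have $p=\diag(\lambda\id_K,p_2)$,
with $p_2$ invertible, $\lambda(\gamma_0)=0$ and $d\lambda\ne0$.
\end{lem}

\begin{proof}
The spectral projection for the small eigenvalues gives
$p=\diag(p_1,p_2)$ with $p_2$ invertible. The $K\times K$ block $p_1$ has
the single eigenvalue $\lambda=\operatorname{tr}p_1/K$. In bases adapted
to the kernel and range of $p(\gamma_0)$, principal type shows that
$\det p$ vanishes in the direction $V$ exactly to the order
$\dim\ker p(\gamma_0)\le K$. Since $\det p=\lambda^K\det p_2$, this order
is $K$ and $\partial_V\lambda\ne0$. The geometric multiplicity is then
$K$ near $\gamma_0$, so $p_1=\lambda\id_K$.
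\end{proof}

Condition $(\Psi)$ for $P$ means condition $(\Psi)$ for $\lambda$. It is
void where $p$ is invertible. We write $\mn u_{(s)}$ for Sobolev norms
and $\mn u$ for the $L^2$ norm. The following is
\cite[Theorem 2.7]{De3}.

\begin{thm}\label{main}
Let $P\in\Psi^m_{cl}(M)$ be an $N\times N$ system of principal type with
constant characteristics near $\gamma_0$. Assume that the Hamilton field
$H_\lambda$ is not proportional to the radial field where $\lambda=0$.
Then $P$ is microlocally solvable near $\gamma_0$ if and only if
$(\Psi)$ holds near $\gamma_0$. In that case
\begin{equation}\label{est}
\mn u\le C\big(\mn{P^*u}_{(3/2-m)}+\mn{Ru}+\mn u_{(-1)}\big),
\qquad u\in C_0^\infty(M,\bc^N),
\end{equation}
for a rectangular system $R\in\Psi^{1/2}_{1,0}$ with
$\gamma_0\notin\wf(R)$, and the loss is at most $3/2$ derivatives.

Suppose that these hypotheses and $(\Psi)$ hold near all points of
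$T^*_{x_0}M\setminus0$, and that $\partial_\xi\lambda\ne0$ at the zeros
of $\lambda$ there. Then $R$ can be chosen so that $\wf(R)$ has no point
over $x_0$, and $P$ is locally solvable at $x_0$ with a loss of at most
$3/2$ derivatives.
\end{thm}

For the necessity we shall only use solvability at the ray through
$\gamma_0$. Conjugating $P$ with an elliptic scalar operator gives the
microlocal statement for data in any $H_{(s)}$.

From \cite{Ho} we use the $S_{1,0}$ calculus, Egorov's theorem, the
homogeneous Darboux theorem, Malgrange's preparation and division
theorems, and non-stationary phase. We also use the following three
facts from there, in which $a^w$ is the Weyl quantization and
$\w\xi=(1+|\xi|^2)^{1/2}$.
\begin{itemize}
\item[(a)] (Calder\'on--Vaillancourt.) The $L^2$ operator norm of $a^w$
is bounded in terms of the suprema of finitely many derivatives of $a$.
\item[(b)] (Theorem 18.1.35.) The product, in either order, of
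$b(t,x,D_x)$ with a pseudodifferential operator in $(t,x)$ whose symbol
vanishes for $|\tau|>C\w\xi$ is pseudodifferential, with the usual
expansion.
\item[(c)] (Lemma 26.4.10.) Let $\lambda=q(\tau-if(t,x,\xi))$ in
homogeneous symplectic coordinates, with $q\ne0$ and $f$ real. Then
$(\Psi)$ holds near a zero of $\lambda$ if and only if, near that point,
\begin{equation}\label{psi}
f(t,x,\xi)>0\ \text{ and }\ s>t\quad\Longrightarrow\quad f(s,x,\xi)\ge0 .
\end{equation}
\end{itemize}

Section \ref{mult} states the basic semiclassical estimate and converts
it to an estimate for classical symbols. Section \ref{pf} deduces
Theorem \ref{main}. The semiclassical estimate is proved in Sections
\ref{weights}--\ref{lower}, which contain what is new in the paper and
do not depend on Section \ref{pf}.

\section{The multiplier estimates}\label{mult}

Write $w=(x,\xi)\in\br^{2n}$. Symbols in this section depend smoothly on
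$t\in[-t_0,t_0]$, and norms are taken in $L^2(dt\,dx)$.

\begin{prop}\label{semi}
Let $0<\ep\le1$. Let $f(t,w)$ be real and satisfy \eqref{psi}, let
$e(t,w)$ be a $K\times K$ matrix, and assume that
\begin{equation}\label{symb}
|\partial_w^\beta f|\le C_\beta\ep^{|\beta|-2},\qquad
|\partial_w^\beta e|\le C_\beta\ep^{|\beta|}\qquad\text{for all }\beta .
\end{equation}
There are $T_0,C>0$, independent of $\ep$ and uniform for given
$C_\beta$, with the following property. If $T\le T_0$,
$v\in C^1_0((-T,T);L^2(\br^n,\bc^K))$ and
\[
(\partial_t-f^w)v=g_0+\{e,f\}^wg_1,
\]
where the Poisson bracket is taken in $w$, then
\begin{equation}\label{semiest}
\mn v\le CT^{1/2}\big(\ep^{-1}\mn{g_0}+\mn{g_1}\big).
\end{equation}
\end{prop}

The proof is given in Section \ref{lower}. Now let $f\in S^1_{1,0}$ be
real and satisfy \eqref{psi}, let $F\in S^0_{1,0}$ be a $K\times K$
matrix, and put $L=\partial_t-f^w-F^w$. Define $E(t,x,\xi)$ by
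\[
\partial_tE=-EF,\qquad E|_{t=0}=\id_K .
\]
Differentiating this equation shows that $E^{\pm1}\in S^0_{1,0}$.

\begin{prop}\label{class}
Let $\phi(x,\xi)\in S^0_{1,0}$ be scalar and put $e=\phi E$. For small
$T$ and $v\in C_0^\infty((-T,T);\mathcal S(\br^n,\bc^K))$ we have, with
$C$ independent of $T$,
\begin{equation}\label{classest}
\mn{\phi^wv}\le CT^{1/2}\big(\mn{\w{D_x}^{1/2}e^wLv}+\mn v\big)
+C\mn{\w{D_x}^{-1}v}.
\end{equation}
\end{prop}

\begin{proof}
Take a dyadic partition $\sum_{k\ge0}\chi_k(\xi)^2=1$, and dyadic
cut-offs $\psi_k(\xi)\ge0$ equal to $1$ near the support of $\chi_k$. Put
$f_k=\psi_kf$, $e_k=\chi_ke$ and $v_k=\chi_k(D_x)e^wv$. Since
$\partial_te=-eF$ and $f$ is scalar, the calculus gives
\[
(\partial_t-f_k^w)v_k=\chi_k(D_x)e^wLv-i\{e_k,f_k\}^w\psi_k(D_x)v+S_kv .
\]
Here $\mn{S_k}\le C2^{-k}$, because $S_k$ consists of remainders of order
$-1$ and $2^k\chi_k$ is bounded in $S^1_{1,0}$. With $\ep=2^{-k/2}$, the
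symbols $f_k(t,\ep x,\xi/\ep)$ and $e_k(t,\ep x,\xi/\ep)$ satisfy
\eqref{symb} uniformly, and the first satisfies \eqref{psi}. This
dilation is symplectic and acts unitarily, so Proposition \ref{semi}
gives
\[
\mn{v_k}^2\le CT\big(2^k\mn{\chi_k(D_x)e^wLv}^2+\mn{\psi_k(D_x)v}^2
+2^{-k}\mn v^2\big).
\]
Summing over $k$ bounds $\mn{e^wv}$ by the first term on the right of
\eqref{classest}. Finally, $\phi^w-(E^{-1})^we^w$ has order $-1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

We start with the normal form. Let $\dim M=n+1$.

\begin{prop}\label{normal}
Under the hypotheses of Theorem \ref{main}, let $\det p(\gamma_0)=0$.
There are homogeneous symplectic coordinates $(t,x;\tau,\xi)$ in which
$\gamma_0=(0,0;0,\xi^0)$, and Fourier integral systems $\mathcal A$,
$\mathcal B$ of orders $1-m$ and $0$, elliptic at this point, such that
\[
\mathcal AP^*\mathcal B=\diag(L,L'),\qquad
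L=\partial_t-f(t,x,D_x)-F(t,x,D_x),
\]
microlocally in a conic neighborhood $\Gamma$. Here $L'$ is elliptic of
order $1$, $f$ is real, scalar and homogeneous of degree $1$, and $F$ is
a classical $K\times K$ system of order $0$. Condition $(\Psi)$ near
$\gamma_0$ is equivalent to \eqref{psi} near $(0,0,\xi^0)$. If the fiber
derivative of $\lambda$ at $\gamma_0$ is nonzero, then $t$ can be taken
to be a coordinate on $M$ vanishing at $x_0$.
\end{prop}

\begin{proof}
By Lemma \ref{eig}, elliptic factors reduce us to a first order system
with principal symbol $\diag(\overline\lambda\id_K,p_2^*)$. Row and column
operations with a parametrix of the elliptic block remove the
off-diagonal blocks and leave the principal symbol unchanged.

Let $(y,\eta)$ be cotangent coordinates with $y=0$ at $x_0$. If
$\partial_\eta\lambda(\gamma_0)\ne0$, a linear change of $y$ makes
$\partial_{\eta_1}\lambda\ne0$. Otherwise we obtain this by using
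Darboux's theorem to take $\re\lambda$ or $\im\lambda$ as $\eta_1$; one of
them has a non-radial Hamilton field. By Euler's identity
$\eta'=(\eta_2,\dots,\eta_{n+1})\ne0$ at $\gamma_0$. The preparation
theorem gives $\overline\lambda=q(\eta_1+a_1+ia_2)$, with $q\ne0$ and
$a_j(y,\eta')$ real. Complete $t=y_1$ and $\tau=\eta_1+a_1$ to
homogeneous symplectic coordinates. Since $\{t,a_2\}=0$, we have
$a_2=f(t,x,\xi)$, and (c) gives the assertion about $(\Psi)$.

By Egorov's theorem the first block now has principal symbol
$(i\tau-f)\id_K$, after multiplication by an elliptic factor. In a fixed
conic neighborhood, the division theorem writes any term of order
$-j\le0$ as $q_j(i\tau-f)+r_j(t,x,\xi)$. Left multiplication by
$\id-q_j(t,x,D_t,D_x)$ removes the first part modulo order $-j-1$.
Iteration and asymptotic summation finish the proof.
\end{proof}

Multiplying $f$ and $F$ by a nonnegative cut-off in $(x,\xi)$, we may take
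them to be global symbols for $|t|\le t_0$, with compact support in $x$.
If $(\Psi)$ holds, then \eqref{psi} now holds everywhere.

\begin{proof}[Proof of the sufficiency]
We claim that there is $\Phi\in\Psi^0$, elliptic at $\gamma_0$, such that
for all small $T$
\begin{equation}\label{micro}
\mn{\Phi u}\le CT^{1/2}\mn u
+C_T\big(\mn{P^*u}_{(3/2-m)}+\mn{R_Tu}+\mn u_{(-1)}\big).
\end{equation}
Here $\Phi$ and $C$ are independent of $T$, $R_T\in\Psi^{1/2}_{1,0}$, and
$\wf(R_T)\subset\Gamma\cap\{t\ne0\}$. At an elliptic point, and for the
block $L'$, this follows from a parametrix with $R_T=0$. The claim is
preserved by microlocally elliptic Fourier integral operators. It is
therefore enough to prove it for $L$, with $m=1$. Changing $F$, we may use
the Weyl quantization in $L$.

Choose cut-offs $\theta_0(t)$, $\phi(x,\xi)$ and $\omega(\tau,\xi)$ of
order $0$, whose product is supported in $\Gamma$ and equals $1$ at high
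frequencies near $\gamma_0$. Take $\omega$ supported in
$|\tau|\le2c|\xi|$ and equal to $1$ when $|\tau|\le c|\xi|$, $|\xi|\ge1$.
Put $\Phi=\theta_0\phi^w\omega(D)$. Let $\theta\in C_0^\infty(-1,1)$ equal
$1$ near $0$, and let $T$ be so small that $\theta_0=1$ on $[-T,T]$. We
apply Proposition \ref{class} to $v=\theta(t/T)\omega(D)u$, for which
\[
e^wLv=\theta(t/T)\,\theta_0e^w\big(\omega(D)L+[L,\omega(D)]\big)u
+T^{-1}\theta'(t/T)e^w\omega(D)u .
\]
The commutator has order $0$, and $\tau\ne0$ on its wave front set, so
$L$ is elliptic there. By (b), the first term is therefore
$\theta(t/T)$ times $SLu$ modulo a smoothing operator, where $S$ has order
$0$ and $\wf(S)\subset\Gamma$. Also
$\mn{\w{D_x}^{-1}v}\le C\mn u_{(-1)}$ and
$\Phi u=\phi^wv+(1-\theta(t/T))\Phi u$. Hence \eqref{classest} gives
\eqref{micro}, with $R_T$ the column of the two operators
\[
(1-\theta(t/T))\Phi,\qquad \theta'(t/T)\w{D_x}^{1/2}e^w\omega(D).
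\]

Now write $\id=Q\Phi+R'$, with $Q,R'\in\Psi^0$ and
$\gamma_0\notin\wf(R')$. For small $T$ the term $CT^{1/2}\mn u$ is
absorbed, and we get \eqref{est} with $R$ the column of $R'$ and $R_T$.
Under the hypotheses of the last part of the theorem, cover the fiber
over $x_0$ by the elliptic sets of finitely many $\Phi_j$. Write
$\id=\sum Q_j\Phi_j+R'$ with $\wf(R')$ disjoint from the fiber, and argue
in the same way. Each of the coordinates $t$ vanishes on the fiber, so
$\wf(R)$ has no point over $x_0$.

It remains to deduce solvability. Let $Y$ be a coordinate ball about
$x_0$. By \eqref{est} and the Riesz representation theorem, every
$g\in L^2(Y)$ can be written in $Y$ as
\[
g=Pu+R^*u_1+\mathcal Cg,\qquad u\in H_{(m-3/2)},\quad u_1\in L^2,
\]
with $\mathcal C:L^2(Y)\to H_{(1)}(Y)$ bounded and linear. As
$\mathcal C$ is compact on $L^2(Y)$, the range of $\id-\mathcal C$ is
closed and has a finite dimensional complement in $C_0^\infty(Y)$. Thus
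every $g\in L^2(Y)$ has the form $Pu+R^*u_1$ modulo $C^\infty(Y)$. This is
microlocal solvability near $\gamma_0$ with the stated loss.

If $\wf(R)$ has no point over $x_0$, then $\mn{Ru}\le C\mn u_{(-1)}$ for
$u$ supported near $x_0$. Moreover $\mn u_{(-1)}/\mn u\to0$ uniformly as
the support shrinks to $x_0$. So $\mn u\le C\mn{P^*u}_{(3/2-m)}$ for $u$
supported in a small neighborhood, and the Hahn--Banach theorem gives
local solvability with the same loss.
\end{proof}

For the necessity we need a complex phase. Given an integer $J\ge3$ and a
real curve $(y(t),\eta(t))$, consider
\[
\varphi(t,x)=\varphi_0(t)+\w{\eta(t),x-y(t)}
+\sum_{2\le|\beta|<J}\varphi_\beta(t)(x-y(t))^\beta/\beta! ,
\]
and write $Z=Z_1+iZ_2$ for its Hessian in $x$ at $y(t)$. Let $f_J$ be the
Taylor polynomial of $f$ in $\xi$ at $\eta(t)$, of degree less than $J$.

\begin{lem}\label{phase}
Suppose that \eqref{psi} fails in every conic neighborhood of
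$(0,0,\xi^0)$. For every $J$ there are curves $(t,y(t),\eta(t))$,
$t_1\le t\le t_2$, arbitrarily close to this point, and phases $\varphi$
with $Z_2>0$ and
\begin{equation}\label{eik}
i\partial_t\varphi-f_J(t,x,\partial_x\varphi)=O(|x-y(t)|^J),
\end{equation}
such that $\im\varphi_0$ has minimum $0$ and is positive at $t_1$ and
$t_2$.
\end{lem}

\begin{proof}
The terms of degree $0$ and $1$ in \eqref{eik} give
\[
\dot\varphi_0=\w{\eta,\dot y}-if,\qquad
\dot y=Z_2^{-1}(f_x+Z_1f_\xi),\qquad \dot\eta=Z_1\dot y+Z_2f_\xi ,
\]
and the other terms determine the $\dot\varphi_\beta$. So
$X=(y,\eta,(\varphi_\beta)_{2\le|\beta|<J})$ has to solve a smooth system
$\dot X=\mathcal V(t,X)$ in the region $Z_2>0$. We regard $f$ as a
function of $(t,X)$. Since $\im\dot\varphi_0=-f$, it suffices to find a
solution along which $f$ goes from a positive to a negative value, and
then to add a constant to $\varphi_0$.

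Suppose first that there are points arbitrarily close to $(0,0,\xi^0)$
where $f=0$ and $f_t<0$. Along a solution,
\[
\tfrac d{dt}f=f_t+\w{Z_2^{-1}(f_x+Z_1f_\xi),f_x+Z_1f_\xi}
+\w{Z_2f_\xi,f_\xi}.
\]
At such a point we can make this negative. If $f_\xi=0$, take $Z_2$
large. Otherwise take $Z_1f_\xi=-f_x$ and $Z_2$ small. A short solution
through the point is then as required.

We may thus assume that $f_t\ge0$ where $f=0$, and we use the flow
invariance argument of Bony and Brezis \cite{Bo,Br}. Let $\mathcal V_0$ be
$\mathcal V$ with its $(y,\eta)$ component replaced by $0$. The two
fields agree where $f'=(f_x,f_\xi)=0$. Fix a small open ball $\mathcal U$
in the region $Z_2>0$, centered at a point with $(y,\eta)=(0,\xi^0)$. By
hypothesis there is an integral curve $X^*(t)$ of $\mathcal V_0$, as short
and as near the center as we please, with
$f(t_1,X^*(t_1))>0>f(t_2,X^*(t_2))$ and $t_1<t_2$ near $0$.

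Let $\Omega(t)$ be the closure of the set of values $X(t)$ of those
solutions of $\dot X=\mathcal V$ that meet $\mathcal U\cap\{f>0\}$ at some
time in $[t_1,t]$. If none of them is as required, then $f(t,\cdot)\ge0$
on $\Omega(t)$. Put $d(t)=\dist(X^*(t),\Omega(t))$. Then $d(t_1)=0$, and
$d(t)-Ct$ is nonincreasing because the flow carries $\Omega$ forward into
itself. In particular a nearest point $X\in\Omega(t)$ lies in
$\mathcal U$. If $d(t)>0$, then $X$ is a boundary point, so $f(t,X)=0$. We
claim that
\[
\dist\big(X+s\mathcal V_0(t,X),\Omega(t+s)\big)=O(s^2),\qquad s\to0+ .
\]
If $f'(t,X)=0$, this holds since $\mathcal V_0=\mathcal V$ there.
Otherwise $f_t\ge0$ gives $f(t+s,X+s\mathcal V_0)\ge-Cs^2$, and a step of
length $O(s^2)$ in the direction $f'$ makes $f$ positive. This proves the
claim, and it follows that $d(t+s)\le(1+Cs)d(t)+O(s^2)$. Where $d=0$ any
derivative of $d$ vanishes, so $\dot d\le Cd$ almost everywhere. As
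$d(t)-Ct$ is nonincreasing, $d(t)\le\int_{t_1}^t\dot d$, and Gr\"onwall's
inequality gives $d(t_2)=0$. This contradicts $f(t_2,X^*(t_2))<0$.
\end{proof}

\begin{proof}[Proof of the necessity]
Suppose that $(\Psi)$ fails in every conic neighborhood of $\gamma_0$,
and take $\varphi$ from Lemma \ref{phase}. For large $\rho$ put
\[
v_\rho=\chi\, e^{i\rho\varphi}\sum_{j<J}\rho^{-j}a_j ,
\]
where the $a_j$ are $\bc^K$ valued polynomials in $x-y(t)$ of degree less
than $J$. The cut-off $\chi$ is supported where $t_1<t<t_2$ and
$\im\varphi\ge\im\varphi_0+c|x-y(t)|^2$, and equals $1$ near the points of
this region where $\im\varphi=0$. Note that
$|x-y(t)|^k|e^{i\rho\varphi}|=O(\rho^{-k/2})$ on its support. Hence
$(D_x-\rho\eta(t))^\beta v_\rho=O(\rho^{|\beta|/2})$.

Let $L^J$ be the differential operator obtained from $L$ by keeping $J$
homogeneous terms of $F$, and replacing them and $f$ by their Taylor
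polynomials at $\xi=\rho\eta(t)$ of degree less than $J$. The error in the
symbol is $O(\rho^{1-J}|\xi-\rho\eta|^J+\rho^{-J})$ for all $\xi$. With
the Fourier transform taken in $x$, the Cauchy--Schwarz inequality gives
$\int\w{\xi-\rho\eta}^J|\widehat v_\rho|\,d\xi=O(\rho^{(J+n)/2})$. So
$\mn{(L-L^J)v_\rho}=O(\rho^{1+(n-J)/2})$. Next,
\[
e^{-i\rho\varphi}L^Je^{i\rho\varphi}
=\rho\big(i\partial_t\varphi-f_J(t,x,\partial_x\varphi)\big)
+\sum_{j\ge0}\rho^{-j}L_j .
\]
The sum is finite, and $L_0-\partial_t$ and the other $L_j$ are matrix
differential operators in $x$. The conditions
$\sum_{l\le j}L_{j-l}a_l=O(|x-y(t)|^J)$, $j<J$, are successive linear
systems of ordinary differential equations for the coefficients of the
$a_j$. We solve them with $a_0\ne0$ at a zero of $\im\varphi$, and obtain
\[
\mn{Lv_\rho}\le C\rho^{1+(n-J)/2},\qquad
c\rho^{-(n+1)/2}\le\mn{v_\rho}\le C .
\]

Where $\im\varphi=0$ we have $x=y(t)$ and $f=-\im\dot\varphi_0=0$, so
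$d\varphi=(0,\eta(t))$. By non-stationary phase, $v_\rho$ is microlocally
$O(\rho^{-\infty})$ away from the points $(t,y(t);0,\rho\eta(t))$. For
$u_\rho=\mathcal B(v_\rho,0)$ it follows that $\mn{u_\rho}_{(s)}$ is
comparable to $\rho^s\mn{v_\rho}$ for each $s$. Interpolation with the
bound for $Lv_\rho$ gives $\mn{P^*u_\rho}_{(k)}=O(\rho^{C_k-J/4})$, with
$C_k$ independent of $J$.

Assume that $P$ is solvable at the ray through $\gamma_0$, with the
integer $N_0$. Choose scalar $A_j\in\Psi^0$, equal to the identity
microlocally near $\gamma_0$, with $\wf(A_j)$ shrinking to the ray. Given
$k$, we choose first $J$ large, then the curve close to $(0,0,\xi^0)$, and
then $\rho$ large. A multiple $u^k$ of $u_\rho$ then satisfies
\[
\mn{u^k}_{(-N_0)}=k,\qquad
\mn{u^k}_{(-N_0-1)}+\mn{P^*u^k}_{(k)}
+\sum_{j\le k}\mn{(1-A_j)u^k}_{(k)}\le1 ,
\]
and the $u^k$ have supports in a fixed compact set. Any $g\in H_{(N_0)}$
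equals $Pu+g'$ with $A_j^*g'$ smooth for some $j$. Therefore
\[
(g,u^k)=(u,P^*u^k)+(A_j^*g',u^k)+(g',(1-A_j)u^k)
\]
is bounded as $k\to\infty$. By the Banach--Steinhaus theorem
$\mn{u^k}_{(-N_0)}$ is bounded, a contradiction.
\end{proof}

\section{The weights}\label{weights}

Let $f$ be as in Proposition \ref{semi}. Primes denote derivatives in
$w$. In this section we divide $f$ by a constant so that
\begin{equation}\label{norm}
|f^{(j)}|\le\ep^{j-2},\qquad 0\le j\le3 ,
\end{equation}
in the norms of multilinear forms. This does not affect the functions
$\delta$, $b_\pm$ and $\mu$ defined below.

Let $X_+(t)$ be the set of $w$ such that $f(s,w)>0$ for some $s\le t$. It
increases with $t$. By \eqref{psi}, $f(t,\cdot)$ is nonnegative on
$X_+(t)$ and nonpositive outside, so it vanishes on $\partial X_+(t)$.
Put
\[
\delta(t,w)=\min\big(\dist(w,\complement X_+(t)),\ep^{-1}\big)
-\min\big(\dist(w,X_+(t)),\ep^{-1}\big),\qquad r=\w\delta .
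\]
Then $\delta$ is nondecreasing in $t$ and $1$-Lipschitz in $w$. Also
$f\delta\ge0$ and $1\le r\le2/\ep$. Where $|\delta|<1/\ep$, the number
$|\delta|$ is the distance to $\partial X_+$.

\begin{defn}
Suppressing $t$, we define
\begin{equation}\label{bdef}
\begin{aligned}
b_+(w)&=\tfrac12\inf_z\Big(\delta(w)+\delta(z)
+\sqrt{1+\delta(w)^2+|w-z|^2}\Big),\\
b_-(w)&=\tfrac12\sup_z\Big(\delta(w)+\delta(z)
-\sqrt{1+\delta(w)^2+|w-z|^2}\Big),
\end{aligned}
\end{equation}
and $\mu=b_+-b_-$, $\nu=\sqrt{\mu(\mu+|f'|)}$.
\end{defn}

The expressions in parentheses increase with both $\delta(w)$ and
$\delta(z)$. Hence \emph{$b_+$ and $b_-$ are nondecreasing in $t$}. They
are measurable, since $z$ may be restricted to a countable dense set. The
Lipschitz property and the choice $z=w$ give
\begin{equation}\label{sand}
\delta-r/2\le b_-\le\delta\le b_+\le\delta+r/2,\qquad 0\le\mu\le r .
\end{equation}
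Nothing else about the dependence on $t$ will be used. For the rest of
the section $t$ is fixed.

\begin{lem}\label{wlem}
With constants depending only on $n$, we have
\[
\begin{array}{ll}
{\rm(i)}\ \ \ep r^2\le C\mu,\qquad\qquad
&{\rm(ii)}\ \ \mu(z)\le C\mu(w)\w{z-w}^2,\\[2pt]
{\rm(iii)}\ \ \nu\le Cr,
&{\rm(iv)}\ \ r|f''|\le C\nu .
\end{array}
\]
\end{lem}

\begin{proof}
For points $z_\pm$ and numbers $\rho_\pm>0$, consider the paraboloids
\[
p_\pm(z)=\delta(z_\pm)\pm\frac{|z-z_\pm|^2+\rho_\pm^2}{2\rho_\pm}.
\]
They satisfy $p_-\le\delta\le p_+$. So $G=p_+-p_-$ is a nonnegative
quadratic polynomial, with leading term $\kappa|z|^2$, where
$\kappa=1/(2\rho_+)+1/(2\rho_-)$. Since
$\sqrt s=\min_{\rho>0}(s+\rho^2)/(2\rho)$, we have
\begin{equation}\label{var}
2\mu(z)=\min_{z_\pm,\,\rho_\pm}\big(G(z)+\kappa r(z)^2\big).
\end{equation}
The minimum is attained because $\delta$ is bounded. By a translation we
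may work at $w=0$, and we write $r,\mu,\nu$ for the values there. Except
in the proof of (iii), we use a minimizer for $z=0$. For it
\begin{equation}\label{opt}
G(0)+\kappa r^2=2\mu,\qquad \rho_\pm^2=r^2+|z_\pm|^2 .
\end{equation}

(i) We have $\rho_+/2-2/\ep\le G(0)\le2r\le4/\ep$. Hence
$\rho_+\le12/\ep$ and $2\mu\ge\kappa r^2\ge\ep r^2/24$.

(ii) Since $G\ge0$, we have $G(z)\le2G(0)+2\kappa|z|^2$. Also
$r(z)^2\le2r^2+2|z|^2$. So \eqref{var} and \eqref{opt} give
$2\mu(z)\le4\mu+4\kappa|z|^2$, and $\kappa\le2\mu$.

(iii) As $\mu\le r$, it suffices to prove $\mu|f'(0)|\le2r^2$. If
$|\delta(0)|=1/\ep$, then $|f'|\le r$ and we are done. Otherwise $f$ has a
zero $z_0$ with $|z_0|\le r$. Put $\rho=|f'(z_0)|\le1/\ep$. If $\rho>0$,
take $\rho_\pm=\rho$ and $z_\pm=z_0\mp f'(z_0)$. Since $|f''|\le1$,
\[
\mp f(z)\ge\tfrac12\big(\rho^2-|z-z_\pm|^2\big),
\]
so $\mp\delta(z_\pm)\ge\rho$. This gives $G(0)\le|z_0|^2/\rho$ and
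$\kappa=1/\rho$, hence $\mu\rho\le r^2$ by \eqref{var}. It remains to
note that $|f'(0)|\le\rho+r$.

(iv) Since $|f''|\le1$, we may assume that $\mu\le\nu\le r/256$. The
slopes $\zeta_\pm=p_\pm'(0)=\mp z_\pm/\rho_\pm$ satisfy
\[
0\le1-|\zeta_\pm|^2=\frac{r^2}{\rho_\pm^2}\le\frac{16\mu^2}{r^2},\qquad
|\zeta_+-\zeta_-|^2=|G'(0)|^2\le4\kappa G(0)\le\frac{16\mu^2}{r^2}.
\]
Hence $\w{\zeta_\pm,\theta}\ge1/2$ for all unit vectors $\theta$ in a
spherical cap of fixed size. Moreover
$|p_\pm(0)|\le|\delta(0)|+G(0)\le3r$. For such $\theta$ and
$16r\le s\le1/(4\kappa)$ we get
\[
\delta(s\theta)\ge p_-(s\theta)\ge-3r+s/2-s/4>0,
\]
and likewise $\delta(-s\theta)\le p_+(-s\theta)<0$. Thus
$f(s\theta)\ge0\ge f(-s\theta)$, so that
$|f(s\theta)+f(-s\theta)|\le|f(s\theta)-f(-s\theta)|$. By Taylor's
formula,
\[
|2f(0)+s^2f''(0)(\theta,\theta)|\le2s|f'(0)|+\ep s^3 .
\]
Both $s_0=16r\nu/\mu$ and $2s_0$ lie in the allowed range, because
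$2s_0\kappa\le64\nu/r$. Use these two values to eliminate $f(0)$. A
quadratic form is controlled by its values on the cap, so
\[
|f''(0)|\le C\big(|f'(0)|/s_0+\ep s_0\big)\le C\nu/r .
\]
The last step uses $\mu|f'|\le\nu^2$ and (i).
\end{proof}

The next result takes the place of the second microlocalization. The
number $\alpha$ in it is a constant, and we need no information on how it
depends on $w$.

\begin{prop}\label{propor}
Let $w\in\br^{2n}$ and $b_-(w)\le b\le b_+(w)$, and put
$\sigma=b-\delta(w)$. There is $\alpha>0$ such that
\begin{gather}
|f(z)-\alpha(\delta(z)+\sigma)|+|f''(z)|
\le C\sqrt{\alpha\mu(w)}\,\w{z-w}^3\qquad\text{for all }z,\label{pr1}\\
\ep\w{f'(w)}^2\le C\alpha .\label{pr2}
\end{gather}
\end{prop}

\begin{proof}
Take $w=0$, write $r,\mu,\nu$ for the values at $0$, and put $a=|f'(0)|$.
By \eqref{sand}, $|\sigma|\le\min(\mu,r/2)$. By (i) and (iv),
\begin{equation}\label{tay}
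|f''(z)|\le C\frac\nu r\Big(1+\frac{|z|}r\Big),\qquad
|f'(z)-f'(0)|\le C\nu\Big(1+\frac{|z|}r\Big)^2 .
\end{equation}

We first show that the Lipschitz function $g=f-a\delta$ satisfies
\begin{equation}\label{grad}
|g'(z)|\le C\nu(1+|z|/r)^2
\end{equation}
wherever $\delta$ is differentiable. If $|\delta(z)|=1/\ep$, then
$r+|z|\ge1/\ep$. By (i), $\nu(1+|z|/r)^2\ge c/\ep$, whereas
$|g'|\le2/\ep$. Otherwise let $z_0\in\partial X_+$ be nearest to $z$, so
that $|z_0|\le2|z|+r$. We have
\[
f'(z_0)=|f'(z_0)|\,\delta'(z).
\]
This is trivial if $f'(z_0)=0$. If not, $\partial X_+$ is the smooth
surface $f=0$ near $z_0$, and $z$ lies on its normal at $z_0$. Between
$z_0$ and $z$ (near $z_0$, if $z=z_0$) the function $\delta$ increases at
unit rate in the direction $f'(z_0)$. As $|\delta'|\le1$, the identity
follows. Consequently
$|g'(z)|\le|f'(z)-f'(z_0)|+|f'(z_0)-f'(0)|$, and \eqref{tay} gives
\eqref{grad}.

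It follows that $|g(z)-g(0)|\le C\nu\w z^3$. Also $|g(0)|\le C\nu r$.
Indeed, either $g$ has a zero in $|z|\le r$, or $|\delta(0)|=1/\ep$, in
which case $|g(0)|\le2\ep^{-2}\le C\mu r$ by (i). Since
$a|\sigma|\le\nu^2\le C\nu r$ by (iii), we obtain
\begin{equation}\label{val}
|f(0)-ab|\le C\nu r .
\end{equation}
For every $\alpha$,
\[
f(z)-\alpha(\delta(z)+\sigma)
=f(0)-\alpha b+g(z)-g(0)+(a-\alpha)(\delta(z)-\delta(0)).
\]
So the left side of \eqref{pr1} is at most
\begin{equation}\label{bound}
C\big(|f(0)-\alpha b|+\nu+|a-\alpha|\big)\w z^3 .
\end{equation}

If $r\le2$, take $\alpha=a+\mu$. Then $\alpha\mu=\nu^2$, and \eqref{pr1}
follows from \eqref{val} and \eqref{bound}.

If $r>2$, then $b$ has the sign of $\delta(0)$, and $r/3\le|b|\le2r$. Take
\[
\alpha=f(0)/b+\mu/r^2\ge\mu/r^2 .
\]
Then $|f(0)-\alpha b|\le2\mu/r\le2\sqrt{\alpha\mu}$, and
$|a-\alpha|\le C_1\nu$ by \eqref{val}. Choose $C_2\ge1$ so large that
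$a\ge C_2\mu$ implies $C_1\nu\le a/2$. If $a\ge C_2\mu$, then
$\alpha\ge a/2$ and $\nu^2\le4\alpha\mu$, so \eqref{bound} again gives
\eqref{pr1}.

There remains the case $r>2$, $a<C_2\mu$. Here $\nu\le C\mu$ and
$\alpha\le C\mu$, and we use Glaeser's argument \cite{Gl}. As $f$ does not
change sign in $|z|\le r/2$, Taylor's formula and \eqref{tay} give
\[
sa\le|f(0)|+Cs^2\mu/r\le C(\alpha r+s^2\mu/r),\qquad 0<s\le r/2 .
\]
Taking $s=cr\sqrt{\alpha/\mu}$ with $c$ small, we get
$a\le C\sqrt{\alpha\mu}$. By Taylor's formula once more, the left side of
\eqref{pr1} is at most $C(\mu/r+a+\alpha)\w z^3$. Each of the three terms
is $O(\sqrt{\alpha\mu})$.

In all cases $\alpha\ge\mu/r^2\ge c\ep$. In the first two cases
$\ep a^2\le a\le2\alpha$, and in the last one
$\ep a^2\le C\ep\mu\alpha\le C\alpha$. This proves \eqref{pr2}.
\end{proof}

Multiplying $\alpha$ by a constant, we see that the proposition also
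holds without the normalization \eqref{norm}.

\section{The Wick quantization}\label{wick}

We need only some Gaussian integrals; see \cite[Section 2.4]{Le5}. For
$w=(y,\eta)$ let
\[
Wv(w)=(2\pi)^{-n/2}\pi^{-n/4}\int v(x)\,e^{-|x-y|^2/2-i\w{x,\eta}}\,dx .
\]
This is an isometry from $L^2(\br^n)$ into $L^2(\br^{2n})$, and it acts
componentwise on vectors. The orthogonal projection $\Pi=WW^*$ onto its
range has a kernel with
\[
|\Pi(w,z)|=(2\pi)^{-n}e^{-|w-z|^2/4}.
\]
The operator $a^{Wick}=W^*aW$ has as Weyl symbol the convolution of $a$
with $\pi^{-n}e^{-|w|^2}$. By Taylor's formula this convolution equals $a$
up to an error controlled by second derivatives of $a$. It equals
$a+\Delta a/4$ up to an error controlled by fourth derivatives. Put
$\tilde f=f-\Delta f/4$. Then \eqref{symb} and (a) give
\begin{equation}\label{ww}
\mn{f^w-\tilde f^{\,Wick}}+\mn{\{e,f\}^w-\{e,f\}^{Wick}}\le C\ep^2 .
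\end{equation}
Moreover $|\{e,f\}(z)|\le C\ep|f'(z)|\le C\ep\w{f'(w)}\w{z-w}$, because
$f''$ is bounded. Since $W\{e,f\}^{Wick}=\Pi\{e,f\}W$, Young's inequality
yields
\begin{equation}\label{br}
\mn{\w{f'}^{-1}W\{e,f\}^{Wick}g}\le C\ep\mn g .
\end{equation}

\section{The lower bounds}\label{lower}

\begin{proof}[Proof of Proposition \ref{semi}]
Put $\theta=(t+T)/(2T)$. The multiplier is the Wick quantization of the
bounded scalar function
\[
B=\theta b_++(1-\theta)b_-,\qquad |t|\le T .
\]
Let
\[
U=Wv,\qquad V=\Pi(\tilde fU),\qquad Y=\Pi(\delta U)+(B-\delta)U .
\]
Then $\Pi Y=\Pi(BU)$, so $Y$ may be used in place of $BU$ in any scalar
product with an element of the range of $W$. The function
$H=\partial_tU-V$ is the transform of $(\partial_t-\tilde f^{\,Wick})v$.
By \eqref{ww} and \eqref{br},
\begin{equation}\label{rhs}
\mn{\w{f'}^{-1}H}\le\mn{g_0}+C\ep\mn{g_1}+C\ep^2\mn v .
\end{equation}

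Consider first the time derivative. We have
\[
B\,\partial_t|U|^2=b_+\partial_t\big(\theta|U|^2\big)
+b_-\partial_t\big((1-\theta)|U|^2\big)-\frac\mu{2T}|U|^2 .
\]
The first two terms have nonpositive integrals in $t$, since $b_\pm$ are
nondecreasing and $U$ has compact support in $(-T,T)$. Hence
\begin{equation}\label{time}
-\re(\partial_tU,Y)=-\frac12\iint B\,\partial_t|U|^2\,dt\,dw
\ge\frac1{4T}\mn{\mu^{1/2}U}^2 .
\end{equation}

Next fix $(t,w)$, and take $\alpha$ from Proposition \ref{propor} with
$b=B(t,w)$. Since $U=\Pi U$,
\[
V(w)-\alpha Y(w)=\int\Pi(w,z)\big(\tilde f(z)-\alpha(\delta(z)+\sigma)\big)
U(z)\,dz .
\]
By \eqref{pr1}, the Cauchy--Schwarz inequality and Lemma \ref{wlem}(ii),
\[
|V(w)-\alpha Y(w)|^2\le C\alpha\,\mathcal N(w),\qquad
\mathcal N(w)=\int|\Pi(w,z)|\w{w-z}^8\mu(z)|U(z)|^2\,dz .
\]
With the scalar product of $\bc^K$, we therefore have at the point $w$
\[
\re\w{V,Y}\ge\alpha|Y|^2-|V-\alpha Y|\,|Y|
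\ge\frac\alpha2|Y|^2-C\mathcal N
\ge c\ep\w{f'}^2|Y|^2-C\mathcal N ,
\]
where the last step is \eqref{pr2}. The outer members do not involve
$\alpha$, and integration gives
\begin{equation}\label{space}
\re(V,Y)\ge c\ep\mn{\w{f'}Y}^2-C\mn{\mu^{1/2}U}^2 .
\end{equation}

Adding \eqref{time} and \eqref{space}, we find
\[
\Big(\frac1{4T}-C\Big)\mn{\mu^{1/2}U}^2+c\ep\mn{\w{f'}Y}^2
\le-\re(H,Y)\le\mn{\w{f'}^{-1}H}\,\mn{\w{f'}Y}.
\]
Now $\mu\ge c\ep$ by Lemma \ref{wlem}(i), and $\mn U=\mn v$. For small $T$
it follows that
\[
\mn v\le CT^{1/2}\ep^{-1}\mn{\w{f'}^{-1}H}.
\]
We insert \eqref{rhs} and absorb the term $CT^{1/2}\ep\mn v$. This proves
\eqref{semiest}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
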